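\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\begin{document}

\title{Squeezed Condensates beyond the Kerr Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collisions limit the squeezing of atoms released in pairs from a molecular condensate. We treat a trapped one-dimensional gas with a weak repulsive contact interaction $g$, keeping all trap modes and making no gaussian approximation. For a constant, mode-matched pump, the lowest noise below threshold is proportional to $g^{1/2}$. We prove that finitely many pump pulses, interrupted for times close to the collisional revival time, produce an asymptotically ideal squeezed vacuum with noise $g^{\alpha}$ for any $1/2<\alpha<2/3$. Neither the interaction nor the maximum pump rate is changed. Two pulses suffice for $\alpha<11/18$. For a class of sequences that contains ours, scattering into excited trap modes rules out exponents above $2/3$.
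\end{abstract}

\section{Introduction}

The counting noise of an interferometer, for light or for atoms, can be traced to the vacuum fluctuations entering its unused port. It is lowered when that port is fed with squeezed vacuum~\cite{caves}. For light the standard source is parametric down-conversion. Atoms differ from photons in that they collide, so an atomic source has a non-linearity built in.

Poulsen and M{\o}lmer~\cite{pm} proposed to make squeezed atomic vacuum by photo-dissociating a molecular condensate in a trap. Their simulations showed a strong reduction of the noise at early times and its loss soon afterwards. They attributed the loss to collisions, which act as a Kerr medium and bend the squeezing ellipse into an S shape. Later work extended dissociation to twin beams~\cite{twin} and simulated it with collisions and molecular depletion included~\cite{simulations}. The Kerr effect also limits microwave amplifiers and cavity squeezers~\cite{boutin,cai}. In few-mode models, amplification from an unstable point gives a lowest noise of the order of the square root of the ratio between the non-linearity and the amplification rate (see, {\it e.g.}, Ref.~\cite{sorelli}). We call this the Kerr limit.

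The usual remedies are to pump harder or to change the non-linearity. An isolated Kerr mode can also, in principle, be steered into any state~\cite{control}. This does not settle the matter for a gas, where the collisions that supply the Kerr term also scatter atoms into infinitely many other modes. We know of no dissociation scheme that has been shown to improve on the square-root law at fixed interaction and bounded pump rate.

In this paper we construct such a scheme. The pump is interrupted while the atoms are still few, and the gas is held for slightly less than one revival time. This acts as a short period of \emph{attractive} interaction and bends the ellipse backwards. The collisions during the final amplification then straighten it. We prove, for the full many-body Hamiltonian, that the noise exponent can be raised in this way from $1/2$ to any value below $2/3$.

Several ingredients are known. Kerr revivals are well established for light and for atoms~\cite{revival,rosiek}, as is their degradation by effective three-body forces~\cite{johnson}. Periodicity has been used before as a substitute for time reversal~\cite{reversal}. Squeezing has been used to turn a Kerr term into a function of one quadrature~\cite{yanagimoto}, and we use the product formulas of Suzuki and Yoshida~\cite{suzuki}. Our contribution is the compensation scheme, the proof that it works in the multi-mode gas, and a matching lower bound.

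Sec.~\ref{sec:model} defines the model and derives the estimates that replace the gaussian factorization of Ref.~\cite{pm}. Sec.~\ref{sec:results} treats constant pumping, the pulse sequences and the lower bound. Sec.~\ref{sec:appli} applies the state to an atomic beam-splitter, and Sec.~\ref{sec:discussion} discusses limitations and other approaches. Two technical derivations are placed in the appendix.

\section{The model}
\label{sec:model}

\subsection{Trapped atoms and the pair source}
\label{sec:setup}

We use the Hamiltonian of Ref.~\cite{pm} in oscillator units. Let $e_j$ be the real eigenfunctions of the harmonic trap, and write $\psi(x)=\sum_j e_j(x)a_j$. The interaction is $gV$, with $g>0$ and $V=\frac12\int\psi^{\dagger2}\psi^2\,dx$. An undepleted molecular condensate adds the term $\frac12\iint b\,\psi^\dagger(x)\psi^\dagger(x')\,dx\,dx'+\mathrm{h.c.}$, where
\begin{equation}
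b(x,x',t)=\frac{B(t)\,e^{-2i\Delta t}}{2\pi\sigma_r\sigma_{cm}}
\exp\left(-\frac{(x-x')^2}{2\sigma_r^2}-\frac{(x+x')^2}{8\sigma_{cm}^2}\right).
\end{equation}
We tune the pump to the trap ground state and match the trap to the source:
\begin{equation}
\label{eq:match}
\Delta=\tfrac12,\qquad \sigma_r\sigma_{cm}=1 .
\end{equation}
The second condition fixes the trap frequency. It leaves the ratio $\sigma_r/\sigma_{cm}\le2$ free, so the physical regime $\sigma_r\ll\sigma_{cm}$ is included. Mehler's formula then gives $b=i\lambda e^{-it}\sum_jq^je_j(x)e_j(x')$, with
\[
q=\frac{2\sigma_{cm}-\sigma_r}{2\sigma_{cm}+\sigma_r}\in[0,1),
\qquad i\lambda=\frac{B\sqrt{1-q^2}}{2\sqrt\pi}.
\]
We choose the laser phase so that $\lambda$ is real, of either sign. Put $a=a_0=(X+iP)/\sqrt2$ and $n_0=a^\dagger a$. In the rotating frame,
\begin{gather}
\label{eq:H}
H=H_0+\lambda(t)(D+D_\perp),\qquad H_0=K+gV,\qquad K=\sum_j j\,a_j^\dagger a_j,\\
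D=\tfrac i2(a^{\dagger2}-a^2)=\tfrac12(XP+PX),\qquad
D_\perp=\tfrac i2\sum_{j\ge1}q^j(a_j^{\dagger2}-a_j^2).\nonumber
\end{gather}
The state $\Psi(t)$ starts from the vacuum $\Omega$. Atoms are created in pairs, so all quadratures have zero mean. The noise relative to vacuum is
\begin{equation}
v=\min_\theta 2\langle P_\theta^2\rangle,\qquad
P_\theta=P\cos\theta-X\sin\theta,\qquad X_\theta=X\cos\theta+P\sin\theta .
\end{equation}
The uncertainty relation and $X_\theta^2\le 2n_0+1$ imply, for every state,
\begin{equation}
\label{eq:universal}
v\ge\frac1{4\langle n_0\rangle+2}.
\end{equation}

We study the limit $g\to0$. The rate $\lambda(t)$ is piecewise constant, with a number of pieces independent of $g$, and $|\lambda|\le\Lambda$ for a fixed $\Lambda\in(0,1]$. A piece with $\lambda=0$ is called a \emph{hold}. We define
\begin{equation}
G(t)=\exp\Big(2\int_0^t|\lambda|\,dt'\Big),\qquad L(t)=g^{-\delta}G(t),\qquad \ell=\ln(1/g),
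\end{equation}
and assume $G\le g^{-1+\epsilon}$ for a fixed $\epsilon>0$. The number $\delta>0$ is chosen last, small enough to preserve the finitely many strict inequalities between exponents that we use. In particular, $gL$ tends to zero as a power of $g$.

The notation $f\lesssim h$ means $f\le Ch+O(g^m)$ for every $m$. Constants may depend on $q$, $\Lambda$, the exponents, the number of pieces and the degrees of the polynomials involved. They do not depend on $g$ or $t$.

\subsection{The number of atoms}

Let $N$ be the total atom number, $\Psi_n$ the $n$-atom component of $\Psi$, and $p_n=\|\Psi_n\|^2$. Only the pump changes $N$. By the Cauchy--Schwarz inequality, the probability current from $n$ to $n+2$ is at most
\[
|\lambda|\sum_{j\ge0}q^j\|a_j^\dagger\Psi_n\|\,\|a_j\Psi_{n+2}\|
\le|\lambda|(n+C)\,\frac{p_n+p_{n+2}}2 .
\]
The moments $m_s=\langle(N+1)^s\rangle$ therefore obey $\dot m_s\le|\lambda|(2s\,m_s+C_sm_{s-1})$. Induction on $s$ gives
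\begin{equation}
\label{eq:moments}
\langle(N+1)^s\rangle\le C_sG^s .
\end{equation}
Hence $N>L$ has a probability smaller than any power of $g$.

The contact interaction requires the same statement with an energy weight. The norm $\|H\Psi\|$ is constant on each piece, and $\|(D+D_\perp)\Phi\|\le C\|(N+1)\Phi\|$ for every $\Phi$. Thus $\|H_0\Psi\|\le CG$. The operator $Z_s=(N+1)^s1_{N>L}$ commutes with $H_0$, and $K\le H_0$, so for every $s$
\begin{equation}
\label{eq:tail}
\|(K+1)^{1/2}Z_s\Psi\|^2\le\|Z_s^2\Psi\|\,\|(H_0+1)\Psi\|\lesssim0 .
\end{equation}

Here $H_0$ is defined in each sector by its quadratic form. The calculation may first be done with the pump cut off at large $N$, where it is bounded. The estimates are uniform in the cutoff and survive its removal. They also justify the differentiations below, where commutators with $V$ are read as quadratic forms.

We define the \emph{size} of a polynomial $M=\sum m_{ij}a^{\dagger i}a^j$ as
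\[
|M|=\sum|m_{ij}|\,L^{(i+j)/2}.
\]
All our polynomials have bounded degree and coefficients bounded by a power of $1/g$. The commutation relations and Eq.~(\ref{eq:tail}) give
\begin{equation}
\label{eq:rules}
|[M,A]|\le C\frac{|M||A|}{L},\qquad
\|M\Psi\|\lesssim|M|,\qquad
\|MA\Psi\|\lesssim|M|\,\|A\Psi\| .
\end{equation}
These rules depend only on the distribution of $N$ in the state.

\subsection{Atoms in excited trap states}

Write $\psi=e_0a+\chi$ and $N_\perp=N-n_0$. With $I_0=\int e_0^4=(2\pi)^{-1/2}$ and $\gamma=gI_0/2$,
\begin{gather}
\label{eq:split}
gV=\gamma\,n_0(n_0-1)+gU+gV_\perp,\qquad V_\perp=\tfrac12\int\chi^{\dagger2}\chi^2\ge0,\\
U=a^{\dagger2}a\int e_0^3\chi+\tfrac12a^{\dagger2}\int e_0^2\chi^2
+a^\dagger a\int e_0^2\chi^\dagger\chi+a^\dagger\int e_0\chi^\dagger\chi^2+\mathrm{h.c.}\nonumber
\end{gather}
Let $S$ denote any of the operators
\[
\int w\chi,\qquad\int w\chi^2,\qquad\int w\chi^\dagger\chi,\qquad N_\perp,\qquad\int w\chi^\dagger\chi^2,
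\]
where $w$ is bounded and square integrable, and let $s$ be its number of field factors. The appendix shows that
\begin{equation}
\label{eq:S}
\|S\Phi\|\le C\|K^{1/2}N^{(s-1)/2}\Phi\|,\qquad V_\perp\le CNK .
\end{equation}
With $k=\langle K\rangle^{1/2}$, Eq.~(\ref{eq:tail}) turns this into
\begin{equation}
\label{eq:MS}
\|MS\Psi\|\lesssim|M|\,L^{(s-1)/2}k .
\end{equation}
We shall always arrange for $S$, rather than its possibly singular adjoint, to act on the state.

We now show that, if $|\lambda|\le\eta\le1$ up to time $t$, then
\begin{equation}
\label{eq:k}
k(t)\lesssim\mu,\qquad \mu=\eta+gL(t)^{3/2}.
\end{equation}
Consider the operator
\[
{\cal E}=H-\lambda D-\gamma N(N-1)=K+gV_\perp+gU'+\lambda D_\perp,
\]
where $U'=U-\frac12I_0(N+n_0-1)N_\perp$. By Eq.~(\ref{eq:MS}), both $|\langle U'\rangle|$ and $|\langle[D,U']\rangle|$ are $\lesssim L^{3/2}k$. The same bound holds for $|\langle[N(N-1),D_\perp]\rangle|$, because $\|\sum_{j\ge1}q^ja_j^2\Psi\|\le C\|N_\perp\Psi\|$. Furthermore,
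\[
|\langle D_\perp\rangle|\le\sum_{j\ge1}q^j\|a_j\Psi\|\big(\|a_j\Psi\|+1\big)\le qk^2+Ck .
\]
It follows that $(1-q)k^2\le\langle{\cal E}\rangle+C\mu k$, up to negligible terms. On each piece,
\[
\frac{d\langle{\cal E}\rangle}{dt}
=i\lambda\big\langle g[D,U']+\gamma[N(N-1),D_\perp]\big\rangle
\lesssim|\lambda|\,gL^{3/2}k .
\]
The derivative vanishes in a hold, however long, and $\int_0^t|\lambda|L^{3/2}dt'\le L(t)^{3/2}/3$.

Suppose that $\langle{\cal E}\rangle\lesssim\mu^2$ at the start of a piece. The supremum $k_*$ of $k$ on that piece then satisfies $k_*^2\lesssim\mu^2+\mu k_*$. Hence $k_*\lesssim\mu$, and $\langle{\cal E}\rangle\lesssim\mu^2$ at the end of the piece. When $\lambda$ is switched, $\langle{\cal E}\rangle$ jumps by at most $2\eta(qk^2+Ck)\lesssim\mu^2$. Since $\langle{\cal E}\rangle=0$ initially, Eq.~(\ref{eq:k}) follows by induction. In particular, $k\lesssim L^{1/2}$ at all times.

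\subsection{Operator equations of motion}

\subsubsection{General polynomials}

For a hermitian polynomial $A(t)$ in $a$ and $a^\dagger$, let
\[
A^\sharp=\partial_tA+i[\lambda D+\gamma n_0(n_0-1),A]
\]
be its derivative in the single-mode model. The only other part of $H$ that fails to commute with $A$ is $gU$. For each term $MS$ of $U$ we use
\[
[MS,A^2]=2A[M,A]S+[[M,A],A]S .
\]
The adjoint term contributes the complex conjugate to $d\langle A^2\rangle/dt$. Since $|M|\lesssim L^{(4-s)/2}$, Eqs.~(\ref{eq:rules}) and (\ref{eq:MS}) give
\begin{equation}
\label{eq:eom}
\Big|\frac d{dt}\|A\Psi\|^2-2\,\mathrm{Re}\langle A\Psi,A^\sharp\Psi\rangle\Big|
\lesssim gkL^{1/2}|A|\,\|A\Psi\|+gkL^{-1/2}|A|^2 .
\end{equation}
We integrate such inequalities with the following form of Gronwall's lemma. For non-negative $y$, $f$ and $h$,
\begin{equation}
\label{eq:gronwall}
\Big|\frac{d(y^2)}{dt}\Big|\le2fy+h
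\quad\Longrightarrow\quad
|y(t)-y(0)|\le\int_0^tf+\Big(\int_0^th\Big)^{1/2}.
\end{equation}
An upper bound on the derivative alone gives the upper bound on $y(t)$.

\subsubsection{The bent quadrature}

An S-shaped state has little noise in a variable of the form
\[
A_\kappa=P+\kappa X^3,\qquad|\kappa|L\le1 .
\]
Put $W=(n_0+\frac12)^2=\frac14(X^2+P^2)^2$, so that $n_0(n_0-1)=W-2n_0-\frac14$. We have $i[D,A_\kappa]=-A_\kappa+4\kappa X^3$. Up to terms of size $O(L^{1/2})$,
\begin{align*}
i[W,A_\kappa]+X^3&=-XP^2+3\kappa(X^4+X^2P^2)P\\
&=\big(-XP+4\kappa X^4+3\kappa X^2P^2\big)A_\kappa
-\kappa^2\big(4X^4+3X^2P^2\big)X^3 .
\end{align*}
In the second line we substituted $P=A_\kappa-\kappa X^3$ for the rightmost $P$, twice in the term $XP^2$. Thus
\begin{equation}
\label{eq:bent}
\big\|(i[W,A_\kappa]+X^3)\Psi\big\|\lesssim L\|A_\kappa\Psi\|+\kappa^2L^{7/2}+L^{1/2}.
\end{equation}

During a pulse with $\lambda=\Lambda$, the terms proportional to $X^3$ in $A_\kappa^\sharp+\Lambda A_\kappa$ cancel if
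\begin{equation}
\label{eq:kappa}
\dot\kappa=\gamma-4\Lambda\kappa .
\end{equation}
Let $\kappa$ solve this equation, and let $\Gamma(t)\propto e^{2\Lambda t}$ satisfy $\Gamma\le G$. Put
\[
z=\Gamma^{1/2}\|A_\kappa\Psi\|,\qquad A=\Gamma^{1/2}A_\kappa+A',
\]
where $A'$ is a polynomial in $X/\Gamma^{1/2}$ with constant real coefficients. The pump alone conserves $A'$. Eqs.~(\ref{eq:k}), (\ref{eq:eom}) and (\ref{eq:bent}) therefore give
\begin{equation}
\label{eq:strong}
\Big|\frac d{dt}\|A\Psi\|^2\Big|\lesssim
\|A\Psi\|\big(gLz+g\kappa^2L^4+\rho+gL|A'|\big)+\rho+g|A'|^2,
\end{equation}
where $\rho=gL^{3/2}(1+gL^{3/2})$. If we take $A=A'$ instead, only the terms containing $A'$ remain. The pulse lasts for a time $O(\ell)$ and $\int gL\,dt=o(1)$, so the term $gLz$ changes $z$ only by a factor $1+o(1)$.

\subsection{Evolution during a hold}

Since $n(n-1)$ is even, the single-mode Kerr evolution has the period $\pi/\gamma=(2\pi)^{3/2}/g$. For $|\phi|<\pi$, a \emph{hold of angle $\phi$} is a hold of duration
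\begin{equation}
T=\begin{cases}\phi/\gamma,&\phi\ge0,\\(\pi-|\phi|)/\gamma,&\phi<0.\end{cases}
\end{equation}
In both cases $e^{-i\gamma Tn(n-1)}=e^{-i\phi n(n-1)}$. Over such long times we must also account for the other modes.

Assume $gL^3\le1$, and let $|n\rangle$ be the state with $n$ atoms in $e_0$ and none elsewhere. The appendix shows that, for $n\le2L$, the $n$-atom ground state of $H_0$ lies within $O(gL^{3/2})$ of $|n\rangle$. Its energy is $\gamma n(n-1)+\varepsilon_n$, where
\begin{equation}
\label{eq:shift}
|\varepsilon_{n}-\varepsilon_{n-1}|\le Cg^2L^2 .
\end{equation}

Let $\Psi_-$ and $\Psi_+$ be the states before and after the hold, and let $\Phi$ be the projection of $\Psi_-$ on the span of the $|n\rangle$ with $n\le L$. Since $K\ge1$ whenever an excited mode is occupied, $\|\Psi_--\Phi\|\lesssim k$, with $k$ evaluated before the hold. Different atom numbers evolve separately, so
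\[
\big\|\Psi_+-e^{-i\zeta(n_0)}e^{-i\phi W}\Phi\big\|\lesssim k+gL^{3/2},
\qquad\zeta(n)=\varepsilon_nT-\phi(2n+\tfrac14).
\]
By Eq.~(\ref{eq:shift}), neighbouring values of $\zeta$ differ by $O(gL^2+|\phi|)$. A polynomial $A$ changes $n$ by a bounded amount. Its commutator with $e^{-i\zeta(n_0)}$ therefore has norm $O(|A|(gL^2+|\phi|))$ on states with $N\le L$. Using Eq.~(\ref{eq:tail}) for larger $N$, we obtain
\begin{equation}
\label{eq:hold}
\Big|\,\|A\Psi_+\|-\|Ae^{-i\phi W}\Psi_-\|\,\Big|\lesssim|A|\,\big(k+gL^2+|\phi|\big).
\end{equation}
To this accuracy, the repulsive gas implements $e^{-i\phi W}$ with either sign of $\phi$.

\section{Results}
\label{sec:results}

We first determine the noise for constant pumping, which is the benchmark. We then construct the sequences that improve on it, and finally bound the possible improvement.

\subsection{Constant pumping}
\label{sec:constant}

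Let $\lambda=\Lambda$ at all times, so that $G=e^{2\Lambda t}$. We show that, uniformly for $1\le G\le g^{-1+\epsilon}$,
\begin{equation}
\label{eq:constant}
v=(1+o(1))\left[\frac1G+\frac{3g^2G^3}{256\pi\Lambda^2}\right].
\end{equation}

Take $\Gamma=G$ and the stationary solution $\kappa=\gamma/4\Lambda$ of Eq.~(\ref{eq:kappa}). Fix the final time, and let $u$ be the value of $\kappa G^2$ at that time. We have $g\kappa^2L^4\lesssim\rho$ and
\[
\frac{\rho}{1+u}\lesssim g^{-3\delta}\big(g^{1/4}+g^{\epsilon}\big).
\]
Eq.~(\ref{eq:strong}) with $A'=0$ therefore gives $z\lesssim1+u$ throughout the pulse.

Next choose $A'=-u(X/\Gamma^{1/2})^3+cX/\Gamma^{1/2}$ with $c$ real. Its size is $\lesssim g^{-3\delta/2}(u+|c|)$. By Eqs.~(\ref{eq:gronwall}) and (\ref{eq:strong}), $\|A\Psi\|$ changes by $o(1+u+|c|)$. At the final time $A=G^{1/2}(P+cX/G)$, while initially $A=P+(\kappa-u)X^3+cX$. The vacuum moments of $X^2$, $X^4$ and $X^6$ are $\frac12$, $\frac34$ and $\frac{15}8$. Hence, uniformly in $c$,
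\[
2\langle P_\theta^2\rangle=(1+o(1))\,
\frac{1+\frac32u^2+(c-\frac32u)^2}{G\,(1+c^2/G^2)},\qquad\tan\theta=-c/G .
\]
Because $u/G\to0$, we may replace $c$ by $c-\frac32u$ in the denominator. Since also $1+\frac32u^2\le(1+o(1))G^2$, the minimum over $c$ is $(1+o(1))(1+\frac32u^2)/G$. This is Eq.~(\ref{eq:constant}).

The best gain satisfies $G^4\sim256\pi\Lambda^2/9g^2$, and the Kerr limit of the model is
\begin{equation}
\label{eq:kerrlimit}
v_{\min}=(1+o(1))\,(9\pi)^{-1/4}\sqrt{g/\Lambda}.
\end{equation}
Squeezing is thus lost at $N\sim g^{-1/2}$, well before the mean-field threshold $N\sim g^{-1}$. The simulations of Ref.~\cite{pm} show the two effects in this order.

\subsection{Pulsed dissociation}
\label{sec:pulsed}

Our main result is the following. \emph{Fix $1/2<\alpha<2/3$ and put $G_f=g^{-\alpha}$. There is a sequence with $|\lambda|\le\Lambda$, a number of pieces independent of $g$, and duration $O(1/g)$, at the end of which}
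\begin{equation}
\label{eq:main}
v=(1+o(1))\,g^{\alpha},\qquad
\langle n_0\rangle=(1+o(1))\,\frac{G_f}4,\qquad
\langle N_\perp\rangle=O(1).
\end{equation}
\emph{The reduced state of the ground mode has fidelity $1-o(1)$ with the squeezed vacuum of gain $G_f$.} The universal bound (\ref{eq:universal}) is thus attained asymptotically.

\subsubsection{The sequence}

Choose a number $p$ and an integer $J\ge1$ such that
\begin{equation}
\label{eq:exponents}
2\alpha-1<p<\tfrac13,\qquad (J+1)(1+p-2\alpha)>p,
\end{equation}
and put
\begin{equation}
G_1=g^{-p},\qquad\eta=g^{1/3},\qquad
\kappa_0=\frac{\gamma}{4\Lambda}\left(\frac{G_f^2}{G_1^2}-1\right).
\end{equation}
Note that $\kappa_0G_1=O(g^{1+p-2\alpha})$ tends to zero.

We shall bend the state with an approximation to $e^{i\kappa_0X^4/4}$. Define
\[
W_r=e^{irD}We^{-irD}=\tfrac14\big(e^{2r}X^2+e^{-2r}P^2\big)^2 .
\]
For $r_*=\frac14\ln2$, expanding the squares gives the operator identity
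\begin{equation}
\tfrac14X^4=\tfrac43W_{r_*}-2W_0+\tfrac23W_{-r_*}.
\end{equation}
The result of Suzuki and Yoshida~\cite{suzuki} is the following. For any $J$, the exponential of $\kappa$ times a finite sum of non-commuting symbols agrees, through order $\kappa^J$, with a finite product of exponentials of $\kappa$ times real multiples of the individual symbols. Hence there are finitely many real $w_m$ and $r_m\in\{0,\pm r_*\}$, depending only on $J$, with
\begin{equation}
\label{eq:product}
\cdots e^{i\kappa w_2W_{r_2}}e^{i\kappa w_1W_{r_1}}=e^{i\kappa X^4/4}+O(\kappa^{J+1}).
\end{equation}
We use this only as an identity of formal power series.

The sequence has three stages.
\begin{enumerate}
\item Pump at the weak rate $\eta$ until $G=G_1$.
\item For each $m$ in turn, apply a pulse with $|\lambda|=\eta$ and area $\int\lambda\,dt=r_m$, a hold of angle $-\kappa_0w_m$, and a pulse with $|\lambda|=\eta$ and area $-r_m$.
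\item Pump at the rate $\Lambda$ for a time $T_f=(2\Lambda)^{-1}\ln(G_f/G_1)$.
\end{enumerate}

\subsubsection{The first two stages}

In this subsection $L$ denotes its value at the end of stage 2, which is $O(g^{-p-\delta})$. By Eq.~(\ref{eq:exponents}), the five quantities
\begin{equation}
\label{eq:small}
gL^3,\qquad\eta L,\qquad gL^2/\eta,\qquad\kappa_0L,\qquad L(\kappa_0L)^{J+1}
\end{equation}
tend to zero as powers of $g$. Eq.~(\ref{eq:k}) gives $k\lesssim\eta$.

We follow a polynomial $A$ of size $O(L^{1/2})$ through the sequence, and show that each step changes $\|A\Psi\|$ by $o(L^{-1/2})$.

In a weak pulse we transport $A$ with the ideal squeezer, $\partial_tA=-i\lambda[D,A]$. Then $\|A^\sharp\Psi\|\lesssim gL^{3/2}$, and the pulse lasts for a time $O(\ell/\eta)$. By Eqs.~(\ref{eq:eom}) and (\ref{eq:gronwall}), the change of $\|A\Psi\|$ is
\begin{equation}
\label{eq:weak}
\lesssim\frac{\ell gL^{3/2}}\eta+\big(\ell gL^{1/2}\big)^{1/2}=o(L^{-1/2}).
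\end{equation}
We start from $A=P/G_1^{1/2}$, for which $\|A\Omega\|=(2G_1)^{-1/2}$. At the end of stage 1 this has become $A=P$.

In a hold of angle $\phi=-\kappa_0w_m$, let $A(s)$, $0\le s\le1$, be the formal series of $e^{-is\phi W}Ae^{is\phi W}$ in $\kappa_0$, truncated after order $J$. A commutator with $W$ raises the degree by at most two, and the pulses preserve the degree. The coefficient of $\kappa_0^j$ therefore always has degree at most $2j+1$, and $|A(s)|\lesssim L^{1/2}$.

By construction, $\partial_sA(s)+i\phi[W,A(s)]$ contains only terms of order $\kappa_0^{J+1}$, of degree at most $2J+3$. Since $W$ commutes with $N$, Eq.~(\ref{eq:rules}) applies to $e^{-is\phi W}\Psi_-$. Integrating the derivative of $e^{is\phi W}A(s)e^{-is\phi W}\Psi_-$ gives
\[
\Big|\,\|A(1)e^{-i\phi W}\Psi_-\|-\|A(0)\Psi_-\|\,\Big|\lesssim L^{1/2}(\kappa_0L)^{J+1}.
\]
By Eq.~(\ref{eq:hold}), replacing $e^{-i\phi W}\Psi_-$ by the true state $\Psi_+$ costs a further $O(L^{1/2}(\eta+gL^2+\kappa_0))$. Both errors are $o(L^{-1/2})$ by Eq.~(\ref{eq:small}).

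At the end of stage 2, Eq.~(\ref{eq:product}) shows that the truncated polynomial is exactly
\[
e^{i\kappa_0X^4/4}Pe^{-i\kappa_0X^4/4}=P-\kappa_0X^3 .
\]
The number of steps is fixed and $L\ge G_1$, so
\begin{equation}
\label{eq:prepared}
G_1^{1/2}\,\|(P-\kappa_0X^3)\Psi\|=2^{-1/2}+o(1).
\end{equation}

\subsubsection{The final pulse}

We now count time from the start of stage 3, and take
\[
\Gamma=G_1e^{2\Lambda t},\qquad
\kappa(t)=\frac{\gamma}{4\Lambda}\left(1-\frac{G_f^2}{\Gamma^2}\right).
\]
This solves Eq.~(\ref{eq:kappa}) with $\kappa(0)=-\kappa_0$ and $\kappa(T_f)=0$. Here $L=O(g^{-\delta}\Gamma)$, and throughout the pulse
\[
|\kappa|L\lesssim g^{1+p-2\alpha-\delta},\qquad
g\kappa^2L^4\lesssim g^{3-4\alpha-4\delta},\qquad
\rho\lesssim g^{1-3(\alpha+\delta)/2}.
\]
All three exponents are positive. Eq.~(\ref{eq:strong}) with $A'=0$ therefore gives $z(T_f)=z(0)+o(1)$. By Eq.~(\ref{eq:prepared}), this means
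\begin{equation}
\label{eq:P}
G_f\langle P^2\rangle=\tfrac12+o(1).
\end{equation}

For the amplified quadrature we start from $A=X$ and transport it with the ideal pulses only. Eq.~(\ref{eq:weak}) covers the weak pulses. In the holds we use Eq.~(\ref{eq:hold}) and $\|[e^{-i\phi W},X]\Psi_-\|\lesssim\kappa_0L^{3/2}=o(G_1^{1/2})$. In the final pulse we use Eq.~(\ref{eq:strong}) with $A=A'=X/\Gamma^{1/2}$. Each step changes $\|A\Psi\|$ by $o(1)$, so
\begin{equation}
\label{eq:X}
\langle X^2\rangle/G_f=\tfrac12+o(1).
\end{equation}

Eqs.~(\ref{eq:universal}), (\ref{eq:P}) and (\ref{eq:X}), together with $\langle N_\perp\rangle\le k^2\lesssim1$, prove Eq.~(\ref{eq:main}). They also show that $\frac12(X^2/G_f+G_fP^2-1)$ has expectation $o(1)$. This is the number operator whose vacuum is the ideal squeezed state, which proves the statement about the fidelity.

\subsection{Two pulses and one hold}

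\emph{For $1/2<\alpha<11/18$, the same result holds when stage 2 is a single hold of angle $-\kappa_0$.}

Choose $3\alpha-\frac32<p<\frac13$, which implies $p>2\alpha-1$. The first four quantities in Eq.~(\ref{eq:small}) again tend to zero, so only the truncation estimate must be replaced. Put $\Phi(s)=e^{is\kappa_0W}\Psi_-$ and $A(s)=P-s\kappa_0X^3$. By Eq.~(\ref{eq:bent}),
\begin{align*}
\Big\|\frac d{ds}\,e^{-is\kappa_0W}A(s)\Phi(s)\Big\|
&=\kappa_0\big\|(i[W,A(s)]+X^3)\Phi(s)\big\|\\
&\lesssim\kappa_0L\,\|A(s)\Phi(s)\|+\kappa_0^3L^{7/2}+\kappa_0L^{1/2}.
\end{align*}
Here $\kappa_0L\to0$, and $\kappa_0^3L^4=O(g^{3-6\alpha+2p-4\delta})\to0$. Together with Eq.~(\ref{eq:hold}) this gives Eq.~(\ref{eq:prepared}). The rest of the proof is unchanged.

\subsection{The limit set by the excited modes}
\label{sec:floor}

\emph{Consider any sequence as in Sec.~\ref{sec:setup} whose last piece has $\lambda=\Lambda$, begins with $G\le g^{-2/3+\epsilon}$, and ends with $G\le g^{-4/5+\epsilon}$. There is a constant $c>0$ such that, for small $g$, the final state satisfies}
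\begin{equation}
\label{eq:floor}
v\ge c\,g^{2/3}.
\end{equation}
The reason is that collisions displace the mode $e_2$ by an amount proportional to $gX^3$. That mode acquires information about $X$, which must disturb $P$.

To prove this, choose $\tilde a=c_+a_2+c_-a_2^\dagger$ with $|c_+|^2-|c_-|^2=1$ and
\[
i[K+\Lambda D_\perp,\tilde a]=-i\omega_2\tilde a,\qquad\omega_2=(4-\Lambda^2q^4)^{1/2}.
\]
The part of $i[V,\tilde a]$ that contains no excited-mode operator is $-Z$, where
\[
Z=iI_2\,(c_+a^\dagger a^2-c_-a^{\dagger2}a),\qquad I_2=\int e_0^3e_2=-\frac1{4\sqrt\pi}.
\]
The map $i[D,\cdot\,]$ multiplies the symmetrically ordered monomial $X^jP^l$ by $j-l$. There is therefore a cubic polynomial $M_*$, independent of $g$, with
\[
i\Lambda[D,M_*]+i\omega_2M_*=Z .
\]
Its $X^3$ coefficient is $m_*=iI_2(c_+-c_-)/[2^{3/2}(3\Lambda+i\omega_2)]$, which is not zero.

The dressed operator $R=\tilde a+gM_*$ obeys $i[H,R]=-i\omega_2R+F$. The remainder $F$ is a sum of terms of three kinds, and of their adjoints:
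\[
gMS\ \ (\deg M+s\le3),\qquad g^2MS\ \ (\deg M+s\le5),\qquad g^2M\ \ (\deg M\le5).
\]
By Eqs.~(\ref{eq:MS}) and (\ref{eq:k}), each displayed term $F_1$ satisfies $\|F_1\Psi\|\lesssim gL+g^2L^{5/2}$. The commutator of $S$ with $a_2$ or $a_2^\dagger$ is a constant, or an operator $S$ or $S^\dagger$ with one factor less. Since $k\lesssim L^{1/2}$, the expectations of $[F_1,R]$ and $[F_1,R^\dagger]$ are $\lesssim gL$ in modulus.

Put $y^2=\langle R^\dagger R+RR^\dagger\rangle$. The term $-i\omega_2R$ drops out of its derivative. Commuting each $F_1$ to the right and each $F_1^\dagger$ to the left, we find
\[
\Big|\frac{d(y^2)}{dt}\Big|\lesssim y\,(gL+g^2L^{5/2})+gL .
\]
At the start of the pulse, $y\lesssim1+k+gL^{3/2}\lesssim1$. The coefficients above tend to zero as powers of $g$, and the pulse lasts for a time $O(\ell)$. Hence $y\lesssim1$ at its end.

We also apply Eq.~(\ref{eq:eom}) to $A=P$. The term $-\Lambda P$ in $P^\sharp$ only reduces $\|P\Psi\|$, so at the end of the pulse
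\[
\|P\Psi\|\lesssim g^{-1/3+\epsilon/2}+\ell gL^{3/2}+1=o(g^{-1/3}).
\]

We may assume $v\le g^{2/3}$. Let $\theta$ be the optimal angle. Then $\langle X_\theta^2\rangle\ge1/(2v)\ge g^{-2/3}/2$. From $P=P_\theta\cos\theta+X_\theta\sin\theta$ we get $\sin\theta=o(1)$. Also $\langle X^2\rangle=(1+o(1))\langle X_\theta^2\rangle$ and $\langle P^2\rangle=o(\langle X^2\rangle)$.

The commutator $[P_\theta,R]=g[P_\theta,M_*]$ is a quadratic polynomial, whose expectation is therefore dominated by its $X^2$ term. Consequently
\[
(3|m_*|-o(1))\,\frac g{2v}\le|\langle[P_\theta,R]\rangle|
\le\|P_\theta\Psi\|\big(\|R\Psi\|+\|R^\dagger\Psi\|\big)\le C\sqrt v .
\]
This proves Eq.~(\ref{eq:floor}). The sequences of Sec.~\ref{sec:pulsed} belong to this class for small $\epsilon$, so $2/3$ is exactly the supremum of the exponents attainable in it.

\section{Application to an atomic beam-splitter}
\label{sec:appli}

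As in Ref.~\cite{pm}, let a fast $\pi/2$-pulse mix the dissociated atoms with a large condensate in another internal state, with field operator $\psi_a$. We take this condensate to be in a coherent state of the mode $e_0$, with mean number $N_a$ and adjustable phase. The population difference after the pulse is
\[
N'_a-N'_b=\int(\psi_a^\dagger\psi+\psi^\dagger\psi_a)\,dx .
\]
Its mean is zero. Splitting $\psi_a$ into its mean and its vacuum fluctuations gives two orthogonal contributions to the variance. For the best phase,
\begin{equation}
\mathrm{Var}(N'_a-N'_b)=N_av+\langle N\rangle\ge\sqrt{N_a}-\tfrac12 .
\end{equation}
The inequality follows from Eq.~(\ref{eq:universal}) and holds for any state of atom pairs. It is the familiar optimum of squeezed-vacuum interferometry~\cite{caves}.

For $N_a=g^{-2\alpha}/4$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\mathrm{Var}(N'_a-N'_b)=(1+o(1))\sqrt{N_a}.
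\end{equation}
The pulsed source thus reaches the optimum for $N_a\sim g^{-\beta}$ with any $1<\beta<4/3$. Within the range of Eq.~(\ref{eq:constant}), constant pumping reaches it only for $N_a=o(g^{-1})$. At $N_a=g^{-2\alpha}/4$, its variance is larger than ours by a factor of order $g^{1/2-\alpha}$.

\section{Discussion}
\label{sec:discussion}

We have shown that the collisional loss of squeezing found in Ref.~\cite{pm} can be postponed by timing the dissociation laser. The number of atoms in an asymptotically ideal squeezed vacuum rises from $o(g^{-1/2})$ to almost $g^{-2/3}$, and the noise falls accordingly. The derivation keeps the contact interaction and all trap modes.

The result has several limitations. It is asymptotic, and we have not determined the improvement at any particular $g$. It assumes the tuning (\ref{eq:match}), which differs from that of the numerical example in Ref.~\cite{pm}. Each hold of negative angle lasts about $\sqrt{2\pi}/g$ trap periods, or 250 periods for $g=0.01$. Atom loss and laser phase drift during this time are not part of the model, and suppressing them would be demanding. The molecular field is classical, as in Ref.~\cite{pm}, so the separate limit due to pump fluctuations~\cite{kinsler} does not appear. Finally, the lower bound covers only the sequences specified in Sec.~\ref{sec:floor}. We do not know whether a pump modulated at the trap frequencies can do better.

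Other approaches use different resources. Large displacements raise the effective pump rate of a Kerr cavity~\cite{cai}. A time-reversed readout can exploit the bent state itself, when the sign of the Hamiltonian can be inverted~\cite{guo}. Collisions can also squeeze the collective spin of an existing condensate~\cite{kitagawa}, and our bounds do not apply to that setting. The present scheme keeps the source and the linear readout of Ref.~\cite{pm}, and controls only the amplitude and sign of the pump.

\appendix

\section*{Estimates for the contact interaction}

We first prove Eq.~(\ref{eq:S}). Let $h=-\frac12\partial_x^2+\frac12x^2-\frac12$. On functions orthogonal to $e_0$ we have $h\ge1$, and therefore
\[
|f(x)|^2\le\|f\|\,\|f'\|\le C\langle f,hf\rangle .
\]
In second quantization this reads $\chi^\dagger(x)\chi(x)\le CK$, uniformly in $x$. Hence
\begin{equation}
\label{eq:pair}
\int\|\chi(x)^2\Phi\|^2dx\le C\int\|K^{1/2}\chi(x)\Phi\|^2dx\le C\langle\Phi,KN_\perp\Phi\rangle .
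\end{equation}
This is the bound on $V_\perp$. With the Cauchy--Schwarz inequality it also gives the bound on $\int w\chi^2$.

The operator $\int w\chi$ is bounded by a multiple of $N_\perp^{1/2}$, and $\int w\chi^\dagger\chi$ by a multiple of $N_\perp$. These cases, and that of $N_\perp$ itself, follow from $N_\perp\le K$ and $N_\perp\le N$. For $\int w\chi^\dagger\chi^2$ we use
\[
\Big\|\int\chi^\dagger(x)f(x)\,dx\Big\|^2\le\int\|(N+1)^{1/2}f(x)\|^2dx,
\]
which holds for vector-valued $f$ by duality with $\int\|\chi(x)\Phi\|^2dx\le\langle\Phi,N\Phi\rangle$. We insert $f(x)=w(x)\chi(x)^2\Phi$ and apply Eq.~(\ref{eq:pair}) in each sector.

We next prove Eq.~(\ref{eq:shift}). In the $n$-atom sector, with $n\le2L$ and $gL^3\le1$, consider
\[
H_0-\gamma n(n-1)=K+gV_\perp+gU' .
\]
Its expectation in $|n\rangle$ vanishes, so its lowest eigenvalue satisfies $\varepsilon_n\le0$. It couples $|n\rangle$ to the orthogonal complement through $g\xi_n$, where, in the sense of forms,
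\[
\xi_n=(n-1)\sqrt n\int e_0^3\chi^\dagger\,|n-1\rangle
+\tfrac12\sqrt{n(n-1)}\int e_0^2\chi^{\dagger2}\,|n-2\rangle .
\]
The two terms contain different numbers of excited atoms, and $K$ does not act on the ground mode. Therefore
\[
\|K^{-1/2}\xi_n\|^2=\beta_1n(n-1)^2+\beta_2n(n-1),
\]
with $\beta_1$ and $\beta_2$ independent of $n$ and $g$. They are finite by Eq.~(\ref{eq:S}), applied to one and two atoms.

Let $H_\perp$ be the block of the operator on the complement of $|n\rangle$. There $K\ge1$, so Eq.~(\ref{eq:S}) gives
\[
(1-Cgn^{3/2})K\le H_\perp\le(1+Cgn^{3/2})K .
\]
Eliminating this block from the eigenvalue equation shows that the ground state is proportional to $|n\rangle-g(H_\perp-\varepsilon_n)^{-1}\xi_n$, and that
\[
\varepsilon_n=-g^2\langle\xi_n,(H_\perp-\varepsilon_n)^{-1}\xi_n\rangle .
\]
The correction to $|n\rangle$ thus has norm $O(gn^{3/2})$, and $|\varepsilon_n|=O(g^2n^3)$. It follows that $H_\perp-\varepsilon_n$ also lies between $(1\mp Cgn^{3/2})K$. Inverting these inequalities gives
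\[
\varepsilon_n=-g^2\big[\beta_1n(n-1)^2+\beta_2n(n-1)\big]+O(g^3n^{9/2}).
\]
The bracket changes by $O(L^2)$ when $n$ changes by one. The remainder is $O(g^2L^2)$, because $gL^{5/2}\le1$. This proves Eq.~(\ref{eq:shift}).

\begin{thebibliography}{99}

\bibitem{caves} C. M. Caves, Phys. Rev. D {\bf 23}, 1693 (1981).

\bibitem{pm} U. V. Poulsen and K. M{\o}lmer, {\it Squeezed Condensates}, arXiv preprint (June 2000); see also Phys. Rev. A {\bf 63}, 023604 (2001).

\bibitem{twin} K. V. Kheruntsyan and P. D. Drummond, arXiv:cond-mat/0110556; K. V. Kheruntsyan, M. K. Olsen and P. D. Drummond, arXiv:cond-mat/0407363.

\bibitem{simulations} C. M. Savage, P. E. Schwenn and K. V. Kheruntsyan, arXiv:cond-mat/0606345; S. L. W. Midgley, S. W\"uster, M. K. Olsen, M. J. Davis and K. V. Kheruntsyan, arXiv:0811.2030.

\bibitem{boutin} S. Boutin, D. M. Toyli, A. V. Venkatramani, A. W. Eddins, I. Siddiqi and A. Blais, arXiv:1708.00020.

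\bibitem{cai} Y. Cai {\it et al.}, {\it Quantum squeezing amplification with a weak Kerr nonlinear oscillator}, arXiv:2503.08197.

\bibitem{sorelli} G. Sorelli, M. Gessner, A. Smerzi and L. Pezz\`e, Phys. Rev. A {\bf 99}, 022329 (2019).

\bibitem{control} S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. {\bf 82}, 1784 (1999); M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk and L. Jiang, arXiv:2312.15783.

\bibitem{revival} B. Yurke and D. Stoler, Phys. Rev. Lett. {\bf 57}, 13 (1986); M. Greiner, O. Mandel, T. W. H\"ansch and I. Bloch, Nature {\bf 419}, 51 (2002).

\bibitem{rosiek} C. A. Rosiek, arXiv:2202.02285.

\bibitem{johnson} P. R. Johnson, E. Tiesinga, J. V. Porto and C. J. Williams, New J. Phys. {\bf 11}, 093022 (2009).

\bibitem{reversal} J. Martin, B. Georgeot and D. L. Shepelyansky, arXiv:0804.3514; Q. Liu {\it et al.}, Nature Physics {\bf 18}, 167 (2022).

\bibitem{yanagimoto} R. Yanagimoto {\it et al.}, Phys. Rev. Lett. {\bf 124}, 240503 (2020).

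\bibitem{suzuki} M. Suzuki, Phys. Lett. A {\bf 146}, 319 (1990); H. Yoshida, Phys. Lett. A {\bf 150}, 262 (1990).

\bibitem{kinsler} P. Kinsler, M. Fern\'ee and P. D. Drummond, Phys. Rev. A {\bf 48}, 3310 (1993).

\bibitem{guo} J. Guo, Q. He and M. Fadel, {\it Quantum metrology with a squeezed Kerr oscillator}, arXiv:2406.11789.

\bibitem{kitagawa} M. Kitagawa and M. Ueda, Phys. Rev. A {\bf 47}, 5138 (1993); A. S{\o}rensen, L.-M. Duan, J. I. Cirac and P. Zoller, Nature {\bf 409}, 63 (2001).

\end{thebibliography}

\end{document}
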